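\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\F}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathit{rcd}([0,1])}
\newcommand{\Psp}{\mathcal{P}_0}

\title{A short proof of well-posedness for the\\
Lifshitz-Slyozov-Wagner model of Ostwald ripening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niethammer and Pego showed that the LSW model with conserved volume is
globally well posed for compactly supported size distributions, with locally
Lipschitz dependence on the data in the $L^\infty$ Wasserstein metric. We
derive existence, uniqueness and Lipschitz dependence together from one
contraction estimate for the mean field, in the $L^1$ norm with respect to
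time. The estimate holds because a particle that is about to vanish is small,
and a small particle hardly feels the mean field.
\end{abstract}

\section{Introduction}

In the model of Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wa}, a dilute
population of spherical particles exchanges mass through a mean field
$\theta(t)$. In suitable units a particle of volume $v$ has radius $v^{1/3}$,
and until it vanishes it obeys
\begin{equation}\label{ode}
\frac{dv}{dt}=\Lambda(v,\theta(t)):=\theta(t)v^{1/3}-1 .
\end{equation}
The total volume is held fixed, which forces $\theta$ to equal the number of
surviving particles divided by the sum of their radii. The number of survivors
jumps when a positive fraction of the particles vanishes at once. This is the
main obstacle to a well-posedness theory for general size distributions.

We use the formulation of Niethammer and Pego \cite{NP}. Particles are labeled
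by $\F\in[0,1]$ in order of decreasing volume. A state is then an element of
$\RCD$, the set of right continuous decreasing functions $v\colon[0,1]\to\R$
with $v(1)=0$, and distances are measured in the sup norm $\|\cdot\|$.
(Monotonicity is never meant strictly.) A \emph{solution} on $[0,T]$ is a pair
$\theta\in L^\infty(0,T)$, $v\in C([0,T],\RCD)$ such that
\begin{gather}
v(t,\F)=v(0,\F)+\int_0^t\Lambda(v(s,\F),\theta(s))\,ds
\quad\text{whenever } v(t,\F)>0, \label{sol}\\
\int_0^1v(t,\F)\,d\F=\int_0^1v(0,\F)\,d\F\quad\text{for all } t. \label{vol}
\end{gather}
No sign is imposed on $\theta$. A \emph{global solution} is a pair defined for
$t\ge0$ that is a solution on every $[0,T]$. For $c,M>0$ we write
\[
Y(c,M)=\Bigl\{v\in\RCD \Bigm| \int_0^1v\,d\F\ge c,\ \ v(0)\le M\Bigr\}.
\]
Our purpose is to give a short proof of the main results of \cite{NP}.

\begin{theorem}[Global existence and uniqueness]\label{T.eu}
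For every nonzero $v_0\in\RCD$ there is exactly one global solution
$(\theta,v)$ with $v(0,\cdot)=v_0$.
\end{theorem}

\begin{theorem}[Lipschitz dependence on the data]\label{T.lip}
For all $T,c_0,C_0>0$ there is a constant $C$ such that any two solutions with
initial data in $Y(c_0,C_0)$ satisfy
\[
\sup_{0\le t\le T}\|v_1(t,\cdot)-v_2(t,\cdot)\|\le C\,\|v_1(0,\cdot)-v_2(0,\cdot)\|.
\]
\end{theorem}

The two solutions need not have the same total volume. In the arXiv version of
\cite{NP} the condition $v_0\ne0$ and the lower bound $c_0$ are absent from the
statements, and enter in the proofs when the total volume is normalized to $1$.
Section~4 shows that the theorems are false without them.

The size distribution itself is a measure $\nu_t$ transported by \eqref{ode}.
Let $\Psp$ be the set of compactly supported probability measures on
$[0,\infty)$. The $L^\infty$ Wasserstein distance $d_\infty(\nu,\nu')$ is the
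infimum of all $\eps$ for which some probability measure with marginals $\nu$
and $\nu'$ is concentrated on $\{(z,z')\mid |z-z'|\le\eps\}$. Suppose
$\theta\in L^\infty(0,T)$ for every $T$. A \emph{weak solution} with field
$\theta$ is a $d_\infty$-continuous map $t\mapsto\nu_t$ from $[0,\infty)$ to
$\Psp$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\bigl(\D_t\zeta(t,z)+\Lambda(z,\theta(t))\,\D_z\zeta(t,z)\bigr)
\,d\nu_t(z)\,dt=0
\end{equation}
for all $\zeta\in C_c^\infty((0,\infty)\times(0,\infty))$. It \emph{conserves
volume} if $\int z\,d\nu_t(z)$ is constant.

\begin{theorem}\label{T.meas}
For every $\nu_0\in\Psp$ other than the Dirac mass at $0$, there is exactly one
pair $(\theta,\nu)$ such that $\nu$ is a volume-conserving weak solution with
field $\theta$ and initial value $\nu_0$. The map $t\mapsto\nu_t$ is locally
Lipschitz. If two such solutions have initial values supported in $[0,C_0]$,
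with first moments at least $c_0$, then with $C$ as in Theorem~\ref{T.lip},
\[
\sup_{0\le t\le T}d_\infty(\nu^{(1)}_t,\nu^{(2)}_t)\le
C\,d_\infty(\nu^{(1)}_0,\nu^{(2)}_0).
\]
\end{theorem}

The proof prescribes $\theta$ on a short interval $[0,h]$, moves the particles,
and computes a new field from their number and radii. We show that this map is
a contraction in $L^1(0,h)$. The point is that a change in $\theta$ acts on a
particle in proportion to its radius, while the number of survivors is affected
only by particles that vanish by time $h$. These have radius at most $h^{1/3}$,
which supplies the small factor, however the sizes are distributed.

In \cite{NP} the numbers of survivors in two solutions are compared at shifted
times. That comparison calls for an integral inequality for shifted monotone
functions, a Gronwall lemma for Stieltjes integrals and a continuation
argument, and at first it covers only nearby data. Existence is then obtained
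by approximation with finitely many sizes, and distant data are joined by a
chain of nearby ones. The contraction estimate replaces all of these steps. We
do keep two ideas from \cite{NP}, and prove both here: the a priori bound of
Lemma~\ref{L.apriori}, and the use of the integrability of $v^{-2/3}$ in time
to compare two particles.

Fixed point arguments for the mean field are not new. Collet and Goudon
\cite{CG} and Calvo, Hingant and Yvinec \cite{CHY} apply Schauder's theorem to
the version of the model in which the field carries mass. Closest to our
argument is that of Conlon \cite[Lemma~4.1]{Con}, who shows that the same
iteration, written for $\theta^{-3}$, is a contraction when the data have a
bounded `beta function'. That hypothesis is a pointwise bound on the size
density in terms of its tail, whereas our estimate allows arbitrary atoms. For
other classes of data and coefficients, which we do not consider, see
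Lauren\c{c}ot \cite{La} on integrable densities, \cite{NP2} for the extension
of the methods of \cite{NP} to measures with finite first moment, and
\cite{ENV} on singular growth laws.

Theorems \ref{T.eu} and \ref{T.lip} are proved in section~2, and
Theorem~\ref{T.meas} in section~3. Beyond basic integration theory, we use only
the contraction principle and the Picard-Lindel\"of theorem for equations
measurable in time.

\section{Particle estimates and well-posedness}

We first prescribe the field $\theta\in L^\infty(0,T)$. A \emph{trajectory} is
a continuous function $x\colon[0,T]\to[0,\infty)$ that, on the set $\{x>0\}$,
is locally absolutely continuous and solves \eqref{ode} almost everywhere.

\begin{lemma}\label{L.flow}
A trajectory that reaches $0$ stays there. Each $y\ge0$ is the initial value of
exactly one trajectory $t\mapsto X_t(y)$, and $X_t$ is a continuous increasing
map of $[0,\infty)$ onto itself.
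\end{lemma}

\begin{proof}
For small $x>0$ we have $\Lambda(x,\theta(t))<0$ for almost all $t$, so no
trajectory can leave $0$. For $x>0$ the function $\Lambda$ is locally Lipschitz
in $x$ and grows at most linearly, uniformly in $t$. Hence a unique solution of
\eqref{ode} passes through each point $(t,x)$ with $x>0$. It extends forward
until time $T$ or until it reaches $0$, after which we continue it by $0$. It
extends backward to time $0$ and stays positive, by the first sentence. This
gives existence, uniqueness and surjectivity. Trajectories that meet agree from
then on, so $X_t$ is increasing, and an increasing surjection has no jumps.
\end{proof}

Let $\chi$ be the indicator function of $(0,\infty)$. By the lemma, every
trajectory is Lipschitz and satisfies
\begin{equation}\label{traj}
x'=\theta x^{1/3}-\chi(x)\quad\text{a.e. in }[0,T],
\end{equation}
and \eqref{sol} says exactly that each $v(\cdot,\F)$ is a trajectory. Given
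$v_0\in\RCD$, put
\[
v^\theta(t,\F)=X_t(v_0(\F)),\qquad
N(t)=\int_0^1\chi(v^\theta)\,d\F,\qquad
R(t)=\int_0^1(v^\theta)^{1/3}\,d\F .
\]
Then $v^\theta(t,\cdot)\in\RCD$ by the lemma. Since
$v^\theta(t,\F)\le v^\theta(t,0)$ is bounded, \eqref{traj} shows that
$v^\theta$ is Lipschitz in $t$, uniformly in $\F$, and that
$\frac{d}{dt}\int_0^1v^\theta\,d\F=\theta R-N$. Thus \emph{the solutions with
initial value $v_0$ are precisely the pairs $(\theta,v^\theta)$ for which}
\begin{equation}\label{fix}
\theta R=N\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{L.apriori}
For a solution with total volume at least $c>0$, the largest volume
$\bar v(t)=v(t,0)$ satisfies
\[
0\le\theta\le\bar v^{2/3}/c\quad\text{a.e.},\qquad \bar v(t)\le e^{t/c}\,\bar v(0).
\]
\end{lemma}

\begin{proof}
We have $c\le\int_0^1v\,d\F\le\bar v^{2/3}R$ and $0\le N\le1$, so \eqref{fix}
gives the bounds on $\theta$. Then $\bar v'\le\theta\bar v^{1/3}\le\bar v/c$.
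\end{proof}

The next two lemmas concern a short time interval $[0,h]$. In both, $K$ and
$\rho$ are positive numbers, and
\[
14K\rho\le1,\qquad h=\rho^3,\qquad
\Theta=\{\theta\in L^1(0,h)\mid 0\le\theta\le K\text{ a.e.}\}.
\]

\begin{lemma}\label{L.one}
Let $x$ be a trajectory for $\theta\in\Theta$, with radius $r=x^{1/3}$. Then
\[
|r(t)-r(s)|\le\rho\quad\text{for }s,t\in[0,h],\qquad
\int_{\{r>0\}}r^{-2}\,dt\le7\rho .
\]
\end{lemma}

\begin{proof}
Let $s\le t$. From $x'\ge-1$ we get $r(s)^3\le r(t)^3+\rho^3$. While $r>0$ we
have $(r^2)'\le\frac23\theta\le K$, so
$r(t)^2\le r(s)^2+K\rho^3\le r(s)^2+\rho^2$. These two inequalities give the
first assertion. While $r>0$, equation \eqref{ode} can also be written as
\[
r^{-2}=\theta r^{-1}-3r'\le\tfrac12K^2+\tfrac12r^{-2}-3r'.
\]
Hence $r^{-2}\le K^2-6r'$, and the integral is at most
$K^2\rho^3+6\rho\le7\rho$.
\end{proof}

\begin{lemma}\label{L.two}
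Let $x_1,x_2$ be trajectories for $\theta_1,\theta_2\in\Theta$, with radii
$r_1,r_2\le B$ on $[0,h]$. Put $a=|x_1(0)-x_2(0)|$ and
$\delta=\int_0^h|\theta_1-\theta_2|\,dt$. Then
\begin{align}
\max_{[0,h]}|x_1-x_2|&\le2(a+B\delta),\label{e.x}\\
\int_0^h|r_1-r_2|\,dt&\le14\rho\,(a+B\delta),\label{e.r}\\
\int_0^h|\chi(x_1)-\chi(x_2)|\,dt&\le2(a+\rho\delta).\label{e.chi}
\end{align}
\end{lemma}

\begin{proof}
Let $D=\max_{[0,h]}|x_1-x_2|$ and $b=\max_{[0,h]}\min(r_1,r_2)$. Choose $i$ so
that $x_i$ survives at least as long as the other trajectory. Where $r_i=0$
both radii vanish, and elsewhere
$|r_1-r_2|\le|r_1^3-r_2^3|\,r_i^{-2}\le Dr_i^{-2}$. By Lemma~\ref{L.one},
\begin{equation}\label{rD}
\int_0^h|r_1-r_2|\,dt\le7\rho D .
\end{equation}

Where $x_1>x_2$ we have $\chi(x_1)\ge\chi(x_2)$, and \eqref{traj} gives
\[
(x_1-x_2)'+\bigl(\chi(x_1)-\chi(x_2)\bigr)
=\theta_1(r_1-r_2)+(\theta_1-\theta_2)\,r_2 .
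\]
Where $x_2>x_1$ we exchange the indices, and where $x_1=x_2$ the derivative of
$|x_1-x_2|$ vanishes a.e. So almost everywhere in $[0,h]$,
\[
|x_1-x_2|'+|\chi(x_1)-\chi(x_2)|\le K|r_1-r_2|+b\,|\theta_1-\theta_2| .
\]
We integrate, using \eqref{rD} and $7K\rho\le\frac12$, and find for $t\le h$ that
\[
|x_1(t)-x_2(t)|+\int_0^t|\chi(x_1)-\chi(x_2)|\,ds\le a+\tfrac12D+b\delta .
\]
It follows first that $D\le2(a+b\delta)$, and then that the integral in
\eqref{e.chi} is at most $2(a+b\delta)$. Since $b\le B$, we obtain \eqref{e.x},
and \eqref{e.r} follows from \eqref{rD}.

If both trajectories are positive at time $h$, the integral in \eqref{e.chi} is
zero. Otherwise one of the radii vanishes at time $h$. By Lemma~\ref{L.one} it
never exceeds $\rho$, so $b\le\rho$. This proves \eqref{e.chi}.
\end{proof}

In both \eqref{e.r} and \eqref{e.chi}, $\delta$ is multiplied by the small
number $\rho$. Integrating over the particles therefore produces a contraction.

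\begin{prop}\label{P.local}
Given $c,M>0$, there are $h_0>0$ and $L\ge1$ with the following property. If
$0<h\le h_0$, each element of $Y(c,M)$ is the initial value of exactly one
solution on $[0,h]$, and any two of these solutions satisfy
\[
\sup_{0\le t\le h}\|v_1(t,\cdot)-v_2(t,\cdot)\|\le L\,\|v_1(0,\cdot)-v_2(0,\cdot)\|.
\]
\end{prop}

\begin{proof}
Put $K=2M^{2/3}/c$, $B=M^{1/3}+1/K$ and $h_0=(4K+28K^2B)^{-3}$. For $h\le h_0$
the number $\rho=h^{1/3}$ satisfies
\begin{equation}\label{small}
(2K+14K^2B)\rho\le\tfrac12 ,
\end{equation}
and $14K\rho\le1$ because $KB\ge1$.

Let $v_0\in Y(c,M)$, so that $R(0)\ge cM^{-2/3}=2/K$. For any bounded
$\theta\ge0$ we have $v^\theta\ge v_0-h$ on $[0,h]$, hence
\begin{equation}\label{Rlow}
R(t)\ge R(0)-\rho\ge1/K .
\end{equation}
Consequently
\[
\Gamma(\theta,v_0):=N/R
\]
belongs to $\Theta$. The field of any solution is nonnegative by
Lemma~\ref{L.apriori}. So by \eqref{fix}, the solutions on $[0,h]$ correspond
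exactly to the fixed points of $\Gamma(\cdot,v_0)\colon\Theta\to\Theta$.

For $i=1,2$ take $\theta_i\in\Theta$ and $v_{0,i}\in Y(c,M)$, and let
$v_i,N_i,R_i$ be the corresponding functions $v^\theta,N,R$. Write
\[
A=\int_0^1|v_{0,1}-v_{0,2}|\,d\F,\qquad \delta=\int_0^h|\theta_1-\theta_2|\,dt .
\]
All radii are at most $M^{1/3}+\rho\le B$ by Lemma~\ref{L.one}. We use
\eqref{Rlow} and $N_i\le1$, then \eqref{e.chi} and \eqref{e.r} integrated over
$\F$, and finally \eqref{small}:
\begin{align}
\int_0^h|\Gamma(\theta_1,v_{0,1})-\Gamma(\theta_2,v_{0,2})|\,dt
&\le K\int_0^h|N_1-N_2|\,dt+K^2\int_0^h|R_1-R_2|\,dt\notag\\
&\le2K(A+\rho\delta)+14K^2\rho\,(A+B\delta)\notag\\
&\le3KA+\tfrac12\delta .\label{contr}
\end{align}
With $A=0$, this shows that $\Gamma(\cdot,v_0)$ is a contraction of the closed
set $\Theta\subset L^1(0,h)$. Existence and uniqueness follow.

If $\theta_1$ and $\theta_2$ are the fixed points for $v_{0,1}$ and $v_{0,2}$,
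the left side of \eqref{contr} equals $\delta$, so $\delta\le6KA$. Now
\eqref{e.x} gives
\begin{equation}\label{point}
|v_1(t,\F)-v_2(t,\F)|\le2\,|v_{0,1}(\F)-v_{0,2}(\F)|+12KB\,A
\end{equation}
for all $t\le h$ and all $\F$, and we may take $L=2+12KB$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T.eu} and \ref{T.lip}]
Given $T,c_0,C_0$, put $M=e^{T/c_0}C_0$. Take $h_0$ and $L$ from
Proposition~\ref{P.local} for $Y(c_0,M)$, and choose an integer $n$ with
$h=T/n\le h_0$. By Lemma~\ref{L.apriori}, a solution starting in $Y(c_0,C_0)$
lies in $Y(c_0,M)$ at every time $t\le T$ for which it is defined.
Trajectories, and hence solutions, can be restricted to subintervals and joined
end to end. Applying the proposition on $n$ consecutive intervals of length
$h$, we obtain existence and uniqueness on $[0,T]$, and the estimate of
Theorem~\ref{T.lip} with $C=L^n$. Every nonzero $v_0\in\RCD$ has positive
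integral, by right continuity, and so lies in some $Y(c_0,C_0)$. As $T$ is
arbitrary, Theorem~\ref{T.eu} follows.
\end{proof}

Because \eqref{point} is a pointwise bound, Theorem~\ref{T.lip} also holds,
with the same constant, in the norm of $L^p(0,1)$ for every $p\ge1$.

\section{Measure-valued solutions}

The \emph{law} of $v\in\RCD$ is the image under $v$ of Lebesgue measure on
$[0,1]$. The following description of $d_\infty$ is classical (see
\cite{GS,Rach,NP}); we include a direct proof.

\begin{lemma}\label{L.law}
The map taking $v$ to its law is an isometry of $\RCD$ onto $(\Psp,d_\infty)$.
\end{lemma}

\begin{proof}
If $v\in\RCD$ has law $\nu$ and $y\ge0$, then $\{v>y\}$ is an interval
$[0,\alpha)$, and its length is $\nu((y,\infty))$. That is,
\begin{equation}\label{quant}
v(\F)\le y\iff\nu((y,\infty))\le\F ,
\end{equation}
so $\nu$ determines $v$. Conversely, for $\nu\in\Psp$ the function
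$v(\F)=\min\{y\ge0\mid\nu((y,\infty))\le\F\}$ satisfies \eqref{quant}, and
therefore has law $\nu$. It is decreasing and vanishes at $1$, and it is right
continuous because the sets $\{v>y\}$ are open in $[0,1]$.

Let $v,v'\in\RCD$ have laws $\nu,\nu'$. The joint law of $(v,v')$ shows that
$d_\infty(\nu,\nu')\le\|v-v'\|$. If some measure with marginals $\nu,\nu'$ is
concentrated on $\{|z-z'|\le\eps\}$, then
$\nu((y+\eps,\infty))\le\nu'((y,\infty))$ for all $y\ge0$. Taking $y=v'(\F)$
and using \eqref{quant} twice, we get $v(\F)\le v'(\F)+\eps$. By symmetry,
$\|v-v'\|\le\eps$.
\end{proof}

In \cite{NP} the particle equation is recovered from \eqref{weak} by
differentiating the ordered volumes in time. We avoid this by showing that, for
a prescribed field, the linear equation \eqref{weak} has only one solution. The
reason is the familiar one: no mass crosses a characteristic.

\begin{lemma}\label{L.lin}
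Let $\theta\in L^\infty(0,T)$ for every $T$, and let $\nu_0$ be the law of
$v_0\in\RCD$. Then the laws of $v^\theta(t,\cdot)$ form the unique weak
solution with field $\theta$ and initial value $\nu_0$.
\end{lemma}

\begin{proof}
These laws are locally Lipschitz in $t$ by Lemma~\ref{L.law}. They satisfy
\eqref{weak}, as one sees by integrating
$\int_0^\infty\frac{d}{dt}\zeta(t,v^\theta(t,\F))\,dt=0$ over $\F$.

Now let $\nu$ be any weak solution with this field and initial value. Fix
$t>0$ and $y>0$. By Lemma~\ref{L.flow} there is a trajectory $x$ with $x(t)=y$,
and it is positive on $[0,t]$. It suffices to show that
\begin{equation}\label{tail}
\nu_t((y,\infty))=\nu_0((x(0),\infty)),
\end{equation}
since these numbers, for all $y>0$, determine the probability measure $\nu_t$.

Choose a smooth $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on
$[2,\infty)$. For $\eps>0$ we have
\begin{equation}\label{test}
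\left[\int\eta\Bigl(\frac{z-x(s)}{\eps}\Bigr)d\nu_s(z)\right]_{s=0}^{s=t}
=\int_0^t\!\!\int\eta'\Bigl(\frac{z-x(s)}{\eps}\Bigr)
\frac{\Lambda(z,\theta(s))-x'(s)}{\eps}\,d\nu_s(z)\,ds .
\end{equation}
Indeed, continuity in $d_\infty$ implies that the measures $\nu_s$, $s\le t$,
are weakly continuous in $s$ and have uniformly bounded supports. So for a
smooth positive function $x$, \eqref{test} follows from \eqref{weak} on cutting
off $\eta((z-x(s))/\eps)$ for large $z$ and near $s=0$ and $s=t$. It extends to
our Lipschitz function $x$ by taking smooth positive $x_k$ with $x_k\to x$
uniformly and $x_k'\to x'$ in $L^1(0,t)$.

The integrand on the right of \eqref{test} vanishes unless
$\eps\le z-x(s)\le2\eps$, so it tends to $0$ pointwise as $\eps\to0$. It is
bounded independently of $\eps$, because
$\Lambda(z,\theta)-x'=\theta\,(z^{1/3}-x^{1/3})$ and $\min_{[0,t]}x>0$.
Dominated convergence on both sides of \eqref{test} gives \eqref{tail}.
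\end{proof}

\begin{proof}[Proof of Theorem \ref{T.meas}]
By Lemma~\ref{L.law}, $\nu_0$ is the law of a unique nonzero $v_0\in\RCD$. The
law of any $v\in\RCD$ has first moment $\int_0^1v\,d\F$, and the largest point
of its support is $v(0)$. By Lemma~\ref{L.lin}, therefore, $\nu$ is a
volume-conserving weak solution with field $\theta$ and initial value $\nu_0$
if and only if $\nu_t$ is the law of $v^\theta(t,\cdot)$ and
$(\theta,v^\theta)$ is a global solution. All the assertions now follow from
Theorems \ref{T.eu} and \ref{T.lip} and Lemma~\ref{L.law}.
\end{proof}

Uniqueness persists if $\theta$ is assumed bounded only on compact subsets of
$(0,\infty)$. Lemma~\ref{L.apriori} (preceded by Lemma~\ref{L.lin} in the case
of weak solutions) can then be applied from any positive initial time. It gives
$0\le\theta\le\bar v^{2/3}/c$, and $\bar v$ is continuous up to $t=0$.

\section{The role of the total volume}

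If $v_0=0$, then $v=0$ satisfies \eqref{sol} and \eqref{vol} with every field
$\theta$. This initial value must therefore be excluded from
Theorem~\ref{T.eu}. The lower bound $c_0$ in Theorem~\ref{T.lip} is needed as
well.

\begin{prop}
For all $T,C_0>0$ and $\eps\in(0,1)$ there are two solutions, with nonzero
initial data bounded by $C_0$, such that
\[
\|v_1(T,\cdot)-v_2(T,\cdot)\|=\eps^{-1}\|v_1(0,\cdot)-v_2(0,\cdot)\|>0 .
\]
\end{prop}

\begin{proof}
Let $v=1+z(t)$ on $[0,\frac12)$ and $v=1-z(t)$ on $[\frac12,1)$, and put
$r_\pm=(1\pm z)^{1/3}$. While $0\le z<1$, this is a solution with
$\theta=2/(r_++r_-)$ provided that $z'=(r_+-r_-)/(r_++r_-)$. Since
$r_++r_-\le2$, we then have
\[
z'\ge\frac{r_+^3-r_-^3}{(r_++r_-)^3}\ge\frac z4 .
\]
The solution with $z(0)=0$ is stationary. The one with $z(0)=\eps$ reaches
$z=1$ no later than $t_\eps=4\log(1/\eps)$, and is stationary from then on,
with $\theta=2^{-1/3}$. The distance between the two is $\eps$ at time $0$ and
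$1$ at all times $t\ge t_\eps$.

For $\lambda>0$, the pair
$(\lambda^{-1/3}\theta(t/\lambda),\,\lambda v(t/\lambda,\F))$ is a solution
whenever $(\theta,v)$ is. Rescaling both solutions with
$\lambda=\min(C_0/2,\,T/t_\eps)$ proves the proposition.
\end{proof}

\end{document}
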